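# A short proof of Kirwan surjectivity and the Betti number formulae for rank two Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos, Weitsman, Wentworth and Wilkin computed the equivariant Poincaré series of the space of semistable rank two Higgs bundles and proved hyperkähler Kirwan surjectivity for it, using Morse theory on a singular space. We deduce these results from one observation: the map that forgets the Higgs field is transverse to the unstable Harder–Narasimhan strata of the space of bundles. Checking this takes one $2\times2$ commutator. When the determinant is not fixed, the proof works over $\mathbb Z$.

## 1. The theorem

Let $X$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Let $E$ be a smooth complex vector bundle of rank two and degree $e$. After tensoring with a line bundle, we may assume $e\in\{0,1\}$. Let $\mathcal A$ be the affine space of holomorphic structures $\bar\partial_A$ on $E$, and let $\mathcal G$ be the complex gauge group. The unitary gauge group is homotopy equivalent to $\mathcal G$ and gives the same equivariant cohomology.

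A *Higgs pair* is a point $(A,\Phi)$ of $T^*\mathcal A=\mathcal A\times\Omega^{1,0}(\operatorname{End}E)$ with $\bar\partial_A\Phi=0$. It is *semistable* if no $\Phi$-invariant holomorphic line subbundle has degree greater than $e/2$. The semistable pairs form an open subset $\mathcal B^{ss}$ of the space of Higgs pairs.

For the fixed determinant case, fix a holomorphic structure $\Lambda$ on $\det E$, and require Higgs fields to be traceless and gauge transformations to have determinant one. This defines $\mathcal A_0$, $\mathcal B_0^{ss}$ and $\mathcal G_0$. The *hyperkähler Kirwan maps* are the restrictions
$$
\kappa:H^*(B\mathcal G)=H^*_{\mathcal G}(T^*\mathcal A)\to H^*_{\mathcal G}(\mathcal B^{ss}),
\qquad
\kappa_0:H^*(B\mathcal G_0)\to H^*_{\mathcal G_0}(\mathcal B_0^{ss}).
$$
The group $\Gamma=H^1(X;\mathbb Z/2)$ acts on $H^*_{\mathcal G_0}(\mathcal B_0^{ss};\mathbb Q)$ by tensoring with 2-torsion line bundles (see §5).

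For $d\ge1$ put
$$
\mu_d=g-1+2d-e,\qquad n_d=2g-2-2d+e,\qquad j(t)=\frac{(1+t)^{2g}}{1-t^2}.
$$
Write $S^nX$ for the symmetric product, and define its $\Gamma$-cover
$$
\widetilde S^{n_d}X=\{(L,D)\in \operatorname{Pic}^d(X)\times S^{n_d}X:\ L^{-2}\Lambda K\cong\mathcal O(D)\}.
$$

**Theorem.**

**(a)** The map $\kappa$ is surjective over $\mathbb Z$ and over $\mathbb Q$, and $H^*_{\mathcal G}(\mathcal B^{ss};\mathbb Z)$ is torsion-free.

**(b)** $\displaystyle P_t^{\mathcal G}(\mathcal B^{ss})=P_t(B\mathcal G)-\sum_{d\ge1}t^{2\mu_d}j(t)^2+\sum_{d=1}^{g-1}t^{2\mu_d}j(t)\,P_t(S^{n_d}X)$.

**(c)** Over $\mathbb Q$, the image of $\kappa_0$ is $H^*_{\mathcal G_0}(\mathcal B^{ss}_0)^\Gamma$.

**(d)** $\displaystyle P_t^{\mathcal G_0}(\mathcal B_0^{ss})=P_t(B\mathcal G_0)-\sum_{d\ge1}t^{2\mu_d}j(t)+\sum_{d=1}^{g-1}t^{2\mu_d}P_t(\widetilde S^{n_d}X)$.

### Previous results

In odd degree the moduli space is smooth. There (d) is due to Hitchin [Hi], and rational surjectivity to Hausel and Thaddeus [HT]. Markman [Mar] found integral generators whenever rank and degree are coprime.

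In degree zero $\mathcal B^{ss}$ is singular. Over $\mathbb Q$ the theorem is then due to Daskalopoulos, Weitsman, Wentworth and Wilkin [DWWW, Theorems 1.1, 4.1, 4.13]. Theirs is the only proof I know of. The sequel [DWW] extends Hitchin's method to the singular coarse moduli space, but takes the equivariant results from [DWWW]. The recent non-coprime extension of Markman's theorem in [DHKSV] concerns a different invariant, the BPS part of the Borel–Moore homology.

The proof in [DWWW] attaches the *unstable* Higgs strata to $\mathcal B^{ss}$, and these strata need not have normal bundles. It uses the convergence of the Yang–Mills–Higgs flow [W], a model for negative eigenspaces of jumping dimension, and a singular version of Bott's lemma whose proof invokes Hitchin's Morse theory. It then analyses two interlocking long exact sequences.

### What is new

We stay inside $\mathcal B^{ss}$ and stratify it by the type of the underlying bundle. All singularities lie in the open stratum, which retracts onto the space of semistable bundles by scaling $\Phi$. The new step is to use transversality (Lemma 1) to map the Gysin sequences of Atiyah and Bott to those of the remaining strata. A single induction then gives both surjectivity and the Betti numbers. The proof uses no gradient flow, no solution of Hitchin's equations and no Higgs moduli space. The integral statement (a) appears to be new in even degree.

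Several ingredients are borrowed. Hausel [Ha] showed that this stratification coincides in rank two with the one defined by Hitchin's circle action; see also [GZ, §3]. The fixed loci of that action, and the cohomology of $\widetilde S^nX$, were found by Hitchin [Hi, §7]. Macdonald's generators and the decomposition under $\Gamma$ are also used in [DWWW].

## 2. Classical inputs

As in [AB, §14], we work with Sobolev completions, so that $T^*\mathcal A$ is a Hilbert manifold. This does not change equivariant cohomology. Indeed, every orbit in $\mathcal A$ has a finite-dimensional slice of smooth operators, and over these slices all Higgs fields and gauge equivalences are smooth by elliptic regularity.

We quote results on vector bundles and on symmetric products. None of them involves Higgs fields.

An unstable holomorphic structure on $E$ has a unique line subbundle of degree $d\geq1$. Let $C_d\subset\mathcal A$ be the set where this degree is $d$. Let $U_0$ be the set of semistable structures, and put $U_d=U_0\cup C_1\cup\dots\cup C_d$. A superscript $0$ denotes the fixed determinant version of a space.

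The following facts are due to Atiyah and Bott [AB, §§2, 7, 9, 10, 14, 15].

**(A1)** The set $U_d$ is open, and $C_d$ is a closed complex submanifold of $U_d$ of codimension $\mu_d$. Fix a smooth splitting $E=L\oplus M$ with $\deg L=d$. Then
$$C_d=\mathcal G\times_{\mathcal P}C_d^+,$$
where $\mathcal P$ is the group of upper triangular gauge transformations and $C_d^+$ is the affine space of upper triangular operators.

**(A2)** The maps $H^*(B\mathcal G)\to H^*_{\mathcal G}(U_d)$ are onto over $\mathbb Z$ and $\mathbb Q$. The group $H^*_{\mathcal G}(U_0;\mathbb Z)$ is torsion-free, and
$$P_t^{\mathcal G}(U_0)=P_t(B\mathcal G)-\sum_{d\ge1}t^{2\mu_d}j(t)^2.$$

**(A3)** The group $\Gamma$ acts trivially on $H^*(B\mathcal G_0;\mathbb Q)$ and on $H^*_{\mathcal G_0}(U_0^0;\mathbb Q)$, and
$$P_t^{\mathcal G_0}(U^0_0)=P_t(B\mathcal G_0)-\sum_{d\ge1}t^{2\mu_d}j(t).$$

The last input is due to Macdonald [Mac]; see [Gu, Theorem 1] for a complete proof of generation over $\mathbb Z$.

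**(M)** The ring $H^*(S^nX;\mathbb Z)$ is torsion-free. It is generated by the classes whose pullbacks to $X^n$ are $\sum_i\mathrm{pr}_i^*\alpha$, for $\alpha\in H^*(X;\mathbb Z)$.

These generators are the Künneth components of the universal divisor $\Delta\subset S^nX\times X$, because $\Delta$ pulls back to the sum of the diagonals $\{x_i=x\}$ in $X^n\times X$.

## 3. The strata

Let $\pi:\mathcal B^{ss}\to\mathcal A$ forget the Higgs field, and put
$$V_d=\pi^{-1}(U_d),\qquad \Sigma_d=\pi^{-1}(C_d)=V_d\setminus V_{d-1}.$$
Every Higgs field on a semistable bundle gives a semistable pair. Scaling $\Phi$ to zero therefore shows that
$$
\pi:V_0\to U_0\ \text{ and }\ \pi:V_0^0\to U_0^0\ \text{ are equivariant homotopy equivalences.}\tag{1}
$$

If $A\in C_d$ has destabilising subbundle $L$, then a Higgs pair $(A,\Phi)$ is semistable exactly when the induced holomorphic map
$$\varphi:L\to (E/L)\otimes K$$
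is nonzero. This map is a section of a line bundle of degree $n_d$. Hence $\Sigma_d$ is empty for $d\ge g$, and $V_d=\mathcal B^{ss}$ for $d\ge g-1$.

Separating the scalar parts of $A$ and $\Phi$ gives splittings
$$
\mathcal A=\mathcal A_0\times\Omega^{0,1}(X),\qquad
\mathcal B^{ss}=\mathcal B_0^{ss}\times\Omega^{0,1}(X)\times H^0(K).\tag{2}
$$
They are compatible with $\pi$ and with the strata.

**Lemma 1.** *For $d\ge1$, the space $\mathcal B^{ss}$ is a complex manifold near $\Sigma_d$, and $\pi$ is transverse to $C_d$. The same holds with fixed determinant.*

*Proof.* By (2) it suffices to treat fixed determinant. Let $(A,\Phi)\in\Sigma_d^0$ have destabilising subbundle $L$. Let $\mathfrak b\subset\operatorname{End}_0E$ be the bundle of traceless endomorphisms that preserve $L$. The derivative of $f(A,\Phi)=\bar\partial_A\Phi$ is
$$f'(a,\psi)=\bar\partial_A\psi+[a,\Phi]\ \in\ \Omega^{1,1}(\operatorname{End}_0E).$$
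We claim that $f'$ is onto even when $a$ is restricted to $\Omega^{0,1}(\mathfrak b)$.

The cokernel of this restricted map is a quotient of $H^1(\operatorname{End}_0E\otimes K)$. By Serre duality, a linear functional on it is a section $u\in H^0(\operatorname{End}_0E)$ such that
$$\int_X\operatorname{tr}\big(a\wedge[\Phi,u]\big)=0\qquad\text{for all }a\in\Omega^{0,1}(\mathfrak b).$$
This says that $[\Phi,u]$ is strictly upper triangular in any local frame adapted to $L$. Also $u$ preserves $L$, since $\operatorname{Hom}(L,E/L)$ has negative degree. In such a frame,
$$
\Phi=\begin{pmatrix}p&q\\ \varphi&-p\end{pmatrix},\qquad
u=\begin{pmatrix}\lambda&v\\0&-\lambda\end{pmatrix},\qquad
[\Phi,u]=\begin{pmatrix}-v\varphi&*\\ 2\lambda\varphi&v\varphi\end{pmatrix}.
$$
Thus $v\varphi=\lambda\varphi=0$. Since $\varphi$ has finitely many zeros, $u=0$. This proves the claim.

By the implicit function theorem, $\mathcal B_0^{ss}$ is a manifold near $(A,\Phi)$ with tangent space $\ker f'$. Given any $a\in T_A\mathcal A_0$, the claim provides $b\in\Omega^{0,1}(\mathfrak b)$ and $\psi$ with $f'(a-b,\psi)=0$. Then $a-b$ is in the image of the derivative of $\pi$. The vector $b$ is tangent to $C_d^0$, because $L$ remains holomorphic along the line $A+sb$. This is transversality. ∎

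Consequently, $\Sigma_d$ is a closed submanifold of codimension $\mu_d$ in an invariant smooth open subset of $V_d$, and its Thom class is the pullback of the Thom class of $C_d$. By excision, the singularities of $V_d$ do not affect $H^*_{\mathcal G}(V_d,V_{d-1})$. The Thom isomorphism therefore gives a commutative diagram with exact rows, whose vertical maps are $\pi^*$:
$$
\begin{array}{ccccccccc}
\cdots&\to&H^{k-2\mu_d}_{\mathcal G}(C_d)&\to&H^k_{\mathcal G}(U_d)&\to&H^k_{\mathcal G}(U_{d-1})&\to&\cdots\\
&&\downarrow&&\downarrow&&\downarrow\\
\cdots&\to&H^{k-2\mu_d}_{\mathcal G}(\Sigma_d)&\to&H^k_{\mathcal G}(V_d)&\to&H^k_{\mathcal G}(V_{d-1})&\to&\cdots
\end{array}\tag{3}
$$
The same diagram exists with fixed determinant.

Let $\mathcal Z=\operatorname{Map}(X,\mathbb C^*)$, the gauge group of any line bundle. Its classifying space $B\mathcal Z\simeq (S^1)^{2g}\times\mathbb{CP}^\infty$ has torsion-free cohomology and Poincaré series $j(t)$.

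**Lemma 2.** *Let $1\le d\le g-1$ and $n=n_d$. Over $\mathbb Z$ or $\mathbb Q$, we have $H^*_{\mathcal G}(\Sigma_d)\cong H^*(B\mathcal Z\times S^nX)$, and $\pi^*:H^*_{\mathcal G}(C_d)\to H^*_{\mathcal G}(\Sigma_d)$ is onto.*

*Proof.* By (A1), $\Sigma_d=\mathcal G\times_{\mathcal P}\Sigma_d^+$, where $\Sigma_d^+=\pi^{-1}(C_d^+)$. The group $\mathcal P$ deformation retracts onto its diagonal subgroup $\mathcal T$, and $C_d^+$ is contractible. So $\pi^*$ is the natural map $H^*(B\mathcal T)\to H^*_{\mathcal T}(\Sigma_d^+)$.

For $0\le s\le1$, consider the map
$$
\left(\begin{pmatrix}\bar\partial_L&\beta\\0&\bar\partial_M\end{pmatrix},
\begin{pmatrix}p&q\\ \varphi&r\end{pmatrix}\right)
\longmapsto
\left(\begin{pmatrix}\bar\partial_L&s\beta\\0&\bar\partial_M\end{pmatrix},
\begin{pmatrix}sp&s^2q\\ \varphi&sr\end{pmatrix}\right).\tag{4}
$$
For $s>0$ it conjugates by $\operatorname{diag}(s,1)$ and then multiplies $\Phi$ by $s$. It therefore preserves the equation $\bar\partial_A\Phi=0$, and by continuity it does so for $s=0$ too. It also fixes $\varphi$ and commutes with $\mathcal T$. Hence it is an equivariant deformation retraction of $\Sigma_d^+$ onto the space of triples $(\bar\partial_L,\bar\partial_M,\varphi)$, where $\varphi$ is a nonzero holomorphic section of $N=L^{-1}MK$.

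Use $\bar\partial_L$ and $\bar\partial_N$ as coordinates, and write $\mathcal T=\operatorname{Aut}L\times\operatorname{Aut}N=\mathcal Z\times\mathcal Z$. The space of triples becomes the product of the affine space of operators $\bar\partial_L$ with
$$Y=\{(\bar\partial_N,\varphi):\ \bar\partial_N\varphi=0,\ \varphi\ne0\}.$$
A point of $Y$ is the same as a divisor $D\in S^nX$ together with a smooth isomorphism $\mathcal O(D)\cong N$. Thus $Y\to S^nX$ is a principal $\mathcal Z$-bundle, and the line bundle $Y\times_{\mathcal Z}N$ on $S^nX\times X$ is $\mathcal O(\Delta)$. This proves the first assertion. It also shows that $\pi^*$ is induced by
$$\mathrm{id}\times c:B\mathcal Z\times S^nX\to B\mathcal Z\times B\mathcal Z,$$
where $c$ classifies $Y$.

The universal line bundle $E\mathcal Z\times_{\mathcal Z}N$ on $B\mathcal Z\times X$ pulls back under $c\times\mathrm{id}$ to $\mathcal O(\Delta)$. So the image of $c^*$ contains the Künneth components of $[\Delta]$. By (M), $c^*$ is onto, and by the Künneth formula so is $\pi^*$. ∎

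## 4. Proof of (a) and (b)

We show by induction that $\pi^*:H^*_{\mathcal G}(U_d)\to H^*_{\mathcal G}(V_d)$ is onto. The case $d=0$ is (1).

Let $1\le d\le g-1$. In (3), the right vertical map is onto by induction, and the upper restriction map is onto by (A2). Hence the lower restriction map is onto in every degree, and the lower row breaks into short exact sequences
$$
0\to H^{k-2\mu_d}_{\mathcal G}(\Sigma_d)\to H^k_{\mathcal G}(V_d)\to H^k_{\mathcal G}(V_{d-1})\to0.\tag{5}
$$
Given a class on $V_d$, subtract a class pulled back from $U_d$ that has the same restriction to $V_{d-1}$. The difference comes from $\Sigma_d$. By Lemma 2 it comes from $C_d$, and hence from $U_d$. This completes the induction.

Together with (A2), this gives
$$
H^*(B\mathcal G)\to H^*_{\mathcal G}(V_d)\ \text{ is onto for every }d.\tag{6}
$$
In particular, $\kappa$ is onto. By (1), (5) and Lemma 2, the group $H^*_{\mathcal G}(\mathcal B^{ss})$ is an iterated extension of $H^*_{\mathcal G}(U_0)$ and the groups $H^{*-2\mu_d}(B\mathcal Z\times S^{n_d}X)$ for $1\le d\le g-1$. These are torsion-free by (A2) and (M), which proves (a). Adding their Poincaré series proves (b). ∎

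## 5. Proof of (c) and (d)

In this section coefficients are rational.

**The action of $\Gamma$.** We recall the definition from [DWWW, §4.2]. Regard $\mathcal Z$ as the centre of $\mathcal G$, and let $\mathcal Z^2\subset\mathcal Z$ be the subgroup of squares. The group $\overline{\mathcal G}=\mathcal G/\mathcal Z$ acts on $\mathcal A_0$ and $\mathcal B_0^{ss}$: apply a gauge transformation, then discard the scalar part using (2). The determinant gives an exact sequence
$$1\to\mathcal G_0/\{\pm1\}\to\overline{\mathcal G}\to\mathcal Z/\mathcal Z^2=\Gamma\to1.$$
The subgroup $\{\pm1\}$ acts trivially and does not affect rational cohomology. So for each $\overline{\mathcal G}$-invariant subspace $W$, the group $\Gamma$ acts on $H^*_{\mathcal G_0}(W)$ with invariant part $H^*_{\overline{\mathcal G}}(W)$. We call the sum of the other isotypic components the *variant part*.

**Invariant classes.** The inclusion and projection given by (2) are maps of spaces with group actions
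$$(V_d^0,\mathcal G_0)\to(V_d,\mathcal G)\to(V_d^0,\overline{\mathcal G}).$$
Their composite induces the inclusion of the invariant part. Every invariant class is therefore restricted from $H^*_{\mathcal G}(V_d)$. By (6),
$$
\text{every class in }H^*_{\mathcal G_0}(V_d^0)^\Gamma\text{ comes from }H^*(B\mathcal G_0).\tag{7}
$$
Conversely, classes from $B\mathcal G_0$ are invariant by (A3). This proves (c).

**The strata.** Let $1\le d\le g-1$ and $n=n_d$. With fixed determinant, $\bar\partial_N$ determines $\bar\partial_L$ and $\bar\partial_M$. So (4) retracts $\Sigma_d^+\cap\mathcal B_0^{ss}$ onto $Y$, equivariantly for $\mathcal T/\mathcal Z=\operatorname{Aut}N$. An element $\operatorname{diag}(z,z^{-1})$ of $\mathcal G_0$ acts on $N$ by $z^{-2}$. The reduction in Lemma 2 now gives
$$
H^*_{\mathcal G_0}(\Sigma_d^0)=H^*(Y/\mathcal Z^2)=H^*(\widetilde S^nX),\tag{8}
$$
with $\Gamma=\mathcal Z/\mathcal Z^2$ acting by deck transformations.

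The variant part of (8) lies in degree $n$ [Hi, §7]. Here is the argument for $n\ge1$; the case $n=0$ is trivial. The cover $\widetilde S^nX$ is pulled back from a connected $\Gamma$-cover of $\operatorname{Pic}^n(X)$, and $H_1(\operatorname{Pic}^n(X);\mathbb Z)=H_1(X;\mathbb Z)$. So a nontrivial character of $\Gamma$ defines a local system on $S^nX$ whose pullback to $X^n$ is $\ell^{\boxtimes n}$, for a nontrivial rank one local system $\ell$ on $X$. Since $H^0(X;\ell)=H^2(X;\ell)=0$, the corresponding isotypic component is
$$
H^*(X^n;\ell^{\boxtimes n})^{S_n}=\textstyle\bigwedge^nH^1(X;\ell),\tag{9}
$$
which lies in degree $n$.

**The connecting maps.** The fixed determinant Gysin sequence is $\Gamma$-equivariant, because $\overline{\mathcal G}$ preserves the strata and their complex normal orientations. We show that its connecting maps
$$\delta:H^k_{\mathcal G_0}(V_{d-1}^0)\to H^{k+1-2\mu_d}_{\mathcal G_0}(\Sigma_d^0)$$
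vanish.

Invariant classes extend to $V_d^0$ by (7), so $\delta$ kills them.

For variant classes we use parity. The variant part of $H^*_{\mathcal G_0}(V_0^0)$ is zero by (1) and (A3). The variant part of $H^*_{\mathcal G_0}(\Sigma_d^0)$ lies in degree $n_d\equiv e\pmod 2$. By exactness and induction, the variant part of every $H^*_{\mathcal G_0}(V_d^0)$ lies in degrees congruent to $e$ modulo $2$. Since $\delta$ has odd degree, it kills variant classes too.

Thus $\delta=0$, and (8) gives
$$P_t^{\mathcal G_0}(V_d^0)=P_t^{\mathcal G_0}(V_{d-1}^0)+t^{2\mu_d}P_t(\widetilde S^{n_d}X).$$
Summing over $1\le d\le g-1$ and using (1) and (A3) proves (d). ∎

## 6. Other forms of the statement

**Closed formulae.** All terms in (b) and (d) are explicit. By [AB, §2],
$$P_t(B\mathcal G_0)=\frac{(1+t^3)^{2g}}{(1-t^2)(1-t^4)},\qquad P_t(B\mathcal G)=j(t)P_t(B\mathcal G_0).$$
By [Mac] and (9),
$$\sum_{n\ge0}x^nP_t(S^nX)=\frac{(1+xt)^{2g}}{(1-x)(1-xt^2)},\qquad
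P_t(\widetilde S^nX)=P_t(S^nX)+(2^{2g}-1)\binom{2g-2}{n}t^n.$$
For $e=0$, the sum $\sum_d t^{2\mu_d}P_t(S^{n_d}X)$ is therefore the residue at $x=0$ of
$$\frac{t^{2g+2}x^{3-2g}(1+xt)^{2g}}{(1-x)(1-xt^2)^2(1+xt^2)}.$$
As in [Hi] and [DWWW], this equals minus the sum of the residues at $\infty$, $1$, $-t^{-2}$ and $t^{-2}$, namely
$$
-t^{4g-4}+\frac{t^{2g+2}(1+t)^{2g}}{(1-t^2)(1-t^4)}+\frac{t^{4g-4}(1-t)^{2g}}{4(1+t^2)}
+\frac{t^{4g-4}(1+t)^{2g}}{2(1-t^2)}\Big(\frac{2g}{1+t}+\frac1{t^2-1}+\frac52-2g\Big).
$$
Substituting in (b) and (d) gives [DWWW, Corollary 1.2].

**Odd degree.** For $e=1$ every semistable pair is stable, with stabiliser $\mathbb C^*$ in $\mathcal G$ and $\{\pm1\}$ in $\mathcal G_0$. As in [AB, §9], the moduli spaces then have Poincaré polynomials $(1-t^2)P_t^{\mathcal G}(\mathcal B^{ss})$ and $P_t^{\mathcal G_0}(\mathcal B_0^{ss})$. This gives [DWWW, Theorem 1.3].

**Solutions of Hitchin's equations.** We have stated surjectivity with target $H^*_{\mathcal G}(\mathcal B^{ss})$, as in [DWWW, Theorem 4.1]. The introduction of that paper describes the target as the equivariant cohomology of the space of solutions of Hitchin's equations. The two descriptions agree because, in every rank, $\mathcal B^{ss}$ deformation retracts onto that space, equivariantly for the unitary gauge group [W]. This identification plays no part in the proof of (a)–(d).
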